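\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Net}{\mathcal{N}_{\omega,\mathbf{d}}}

\begin{document}

\title{On a Formula for Linear Solvability of Multicast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a class $\Net$ of multicast networks, Sun, Li and Li characterized
linear solvability over GF($q$) by a formula involving the orders of the
multiplicative subgroups of the field. The difficult step in their proof is
Kneser's addition theorem, which they quote. In this paper, we give a short
self-contained proof of the formula for all parameters. Its core is a proof
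of Kneser's inequality for cyclic groups which attaches indeterminates to the
elements of two sets, counts dimensions, differentiates one identity and
compares coefficients. This argument needs no transform of sets, no
induction, no extremal choice and no case analysis.
\end{abstract}

\section{Introduction}

Consider a source that must deliver the same data symbols to several
receivers through an acyclic network of unit-capacity channels. The symbols
lie in a base field GF($q$), and each node forwards linear combinations of
what it receives. The network is \emph{linearly solvable} over GF($q$) if the
combinations can be so chosen that every receiver decodes all the data.

As long as the maximum flow to each receiver is adequate, every sufficiently
large field admits a solution \cite{LYC}. Solvability is nevertheless not
monotone in $q$, as Sun, Yin, Li and Long discovered \cite{SYLL}. Sun, Li and
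Li \cite{SLL} explained this by a class of networks $\Net$, where
$\mathbf d=(d_1,\dots,d_\omega)$. Their main theorem \cite[Theorem~4]{SLL}
says that $\Net$ is linearly solvable over GF($q$) exactly when some positive
divisor $d$ of $q-1$ satisfies
\[
\frac{q-1}{d}>\left\lceil\frac{d_1}{d}\right\rceil+\cdots+
\left\lceil\frac{d_\omega}{d}\right\rceil-\omega+1 .
\]
From it they derive infinitely many networks that are solvable over one field
but not over a larger one. Their proof translates the network into a sumset
problem, quotes Kneser's theorem \cite{Kneser}, and extends that theorem to
several summands by an induction that compares stabilizer groups. A related
formula, for the least size of a sum of two sets, had been obtained by
Eliahou, Kervaire and Plagne \cite{EKP}.

The weight of the argument thus lies in Kneser's theorem, of which several
proofs are known. The short proof of DeVos \cite{DeVos} is an induction that
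passes to an intersection and a union, selects an auxiliary set with minimal
stabilizer, and combines four inequalities after a case analysis on cosets.
Balandraud \cite{Bal} and Hamidoune \cite{Ham} gave isoperimetric proofs.
Closest to ours are the linear proofs of Hou, Leung and Xiang \cite{HLX},
Mirandola and Z\'emor \cite{MZ}, and Beck and Lecouvey \cite{BL}. They apply
Dyson's transform inductively to subspaces. This yields a subalgebra for each
invertible element of one subspace, and a Vandermonde and pigeonhole argument
then finds a basis whose elements share the same subalgebra.

In this paper, we replace both stages of the linear proofs by one explicit
subspace and one differentiation. The material is arranged as follows.
\begin{itemize}
\item In Sec.~\ref{sec:reduction}, we recall $\Net$ and its translation into
a sumset problem. The translation is due to \cite{SYLL} and \cite{SLL}, and
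its proof is sketched in the latter. The Appendix proves it in full, without
matrix completion or determinants.
\item In Sec.~\ref{sec:kneser}, we prove Kneser's inequality for cyclic
groups from polynomial interpolation and the product rule.
\item In Sec.~\ref{sec:formula}, we deduce the formula. A single passage to a
quotient group handles all the summands at once.
\end{itemize}
No result of the cited works is assumed in any proof.

\section{A Reduction from Linear Solvability to Sumsets}
\label{sec:reduction}

\begin{convention}
The source $s$ has $\omega$ outgoing edges, which carry the data symbols
$X_1,\dots,X_\omega\in\mathrm{GF}(q)$. Every other edge carries a linear
combination of the symbols entering its tail, and hence a linear form in
$X=(X_1,\dots,X_\omega)$. Such a code is a \emph{linear solution} if the
forms entering each receiver have rank $\omega$. For a set $N$ of nodes,
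$\mathrm{maxflow}(N)$ is the largest number of edge-disjoint paths from $s$
to $N$. We write $\Z_m$ for the additive group of integers modulo $m$, and
$A+B=\{a+b:a\in A,\ b\in B\}$. The \emph{stabilizer} of $C\subseteq\Z_m$ is
the subgroup $\{h:C+h=C\}$. Since $C$ is finite, $h$ belongs to it as soon as
$C+h\subseteq C$.
\end{convention}

\begin{algorithm}[\cite{SLL}]\label{alg}
Let $\omega\ge3$ and $d_1,\dots,d_\omega\ge2$ be integers, and read the index
$i$ modulo $\omega$. The network $\Net$ is built in five layers.

\noindent\underline{\emph{Step 1}}. Start with the source $s$.

\noindent\underline{\emph{Step 2}}. Add nodes $u_1,\dots,u_\omega$ and edges
$s\to u_i$, the $i$th of which carries $X_i$.

\noindent\underline{\emph{Step 3}}. Add nodes $v_1,\dots,v_\omega$ and edges
$u_{i-1}\to v_i$ and $u_i\to v_i$.

\noindent\underline{\emph{Step 4}}. Below each $v_i$, add nodes
$n_{i,1},\dots,n_{i,d_i}$ and edges $v_i\to n_{i,j}$.

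\noindent\underline{\emph{Step 5}}. Call a set $N$ of $\omega$ layer-4 nodes
\emph{admissible} if $\mathrm{maxflow}(N)=\omega$. For each admissible $N$,
add a receiver with one incoming edge from each node of $N$.
\hfill$\blacksquare$
\end{algorithm}

A code essentially sends a form $X_i-a_{ij}X_{i-1}$ to $n_{i,j}$. The
receivers demand that the coefficients below each $v_i$ be nonzero and
distinct, and that no product of coefficients around the cycle equal $1$. In
terms of discrete logarithms, this reads as follows.

\begin{lemma}\label{lem:reduction}
The network $\Net$ is linearly solvable over GF($q$) if and only if there are
sets $T_1,\dots,T_\omega\subseteq\Z_{q-1}$ with $|T_i|=d_i$ and
$0\notin T_1+\cdots+T_\omega$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\section{A Proof of Kneser's Inequality by Differentiation}
\label{sec:kneser}

Let $K$ be a field containing $\C$, and let $R=K[z]/(z^m-1)$. For
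$C\subseteq\Z_m$, denote by $V_C$ the $K$-span of $\{z^c:c\in C\}$, so that
$\dim V_C=|C|$. By interpolation, $R$ is the ring of all $K$-valued functions
on the $m$ complex $m$th roots of unity. In particular, an element of $R$
with no zero value is invertible, and an element whose values all lie in $\C$
has all its coefficients in $\C$.

\begin{theorem}[Kneser's inequality over $\Z_m$]\label{thm:kneser}
Let $A,B\subseteq\Z_m$ be nonempty, and let $H$ be the stabilizer of $A+B$.
Then $|A+B|\ge|A|+|B|-|H|$.
\end{theorem}
\begin{proof}
Take $K$ to be the field of rational functions over $\C$ in distinct
indeterminates $x_a$ ($a\in A$) and $y_b$ ($b\in B$). Put
\[
x=\sum_{a\in A}x_az^a,\qquad y=\sum_{b\in B}y_bz^b,\qquad
W=yV_A+xV_B\subseteq V_{A+B}.
\]
The values of $x$ and $y$ are nonzero linear forms in the indeterminates, so
$x$ and $y$ are invertible. Hence
\[
|A+B|\ \ge\ \dim W\ =\ |A|+|B|-\dim(yV_A\cap xV_B).
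\]
Every element of $yV_A\cap xV_B$ can be written as $fxy$, where $fx\in V_A$
and $fy\in V_B$. It suffices to show that every such $f$ lies in $V_H$.

Let $\partial=\partial/\partial x_a$ act on the coefficients of elements of
$R$. It obeys the product rule and maps each $V_C$ into itself. As
$\partial x=z^a$ and $\partial y=0$, differentiating $(fx)y=(fy)x$ gives
\begin{equation}\label{eq:key}
f\cdot yz^a\ =\ y\,\partial(fx)-x\,\partial(fy)\ \in\ W .
\end{equation}
Symmetrically, $f\cdot xz^b\in W$ for all $b\in B$. The elements $yz^a$ and
$xz^b$ span $W$, so $fW\subseteq W$. Since $xy\in W$, it follows that
$P(f)\,xy\in W\subseteq V_{A+B}$ for every polynomial $P$ over $K$.

Now $f$ is a $K$-linear combination of the indicator functions of its level
sets. Let $e=\sum_{h\in\Z_m}e_hz^h$ be one of these indicators. By
interpolation, $e$ is a polynomial in $f$, so $exy\in V_{A+B}$. Thus for each
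$c\notin A+B$, the coefficient of $z^c$ in $exy$ vanishes:
\[
\sum_{a\in A,\ b\in B}e_{c-a-b}\,x_ay_b=0 .
\]
The values of $e$ are $0$ and $1$, so the $e_h$ are complex numbers, and
therefore every $e_{c-a-b}$ in this sum is zero. In other words, $e_h\ne0$
implies $A+B+h\subseteq A+B$. Hence $e\in V_H$, and so $f\in V_H$.
\end{proof}

\begin{remark}
The idea of replacing sets by subspaces of an algebra, and of studying a
stabilizer through its idempotents, comes from \cite{HLX}, \cite{MZ} and
\cite{BL}. The space $W$ is the tangent space at $xy$ to the set of products
of an element of $V_A$ with one of $V_B$. It is familiar from Terracini's
lemma for Hadamard products. Bernstein \cite{Bern} determined the dimension
of a Hadamard product of two linear spaces by tropical geometry, and
Antolini, Dewar and Tanigawa \cite{ADT} did so by applying Lov\'asz's theorem
on Dilworth truncations to this tangent space. Differentiating a relation at
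a generic point is also a classical device. What we have not found in earlier
work is the use of (\ref{eq:key}) to obtain $fW\subseteq W$, and from it
Kneser's inequality. \hfill$\blacksquare$
\end{remark}

\section{The Formula for Linear Solvability}
\label{sec:formula}

\begin{theorem}[Sun, Li and Li]\label{thm:main}
Let $\omega\ge3$ and $d_1,\dots,d_\omega\ge2$. The network $\Net$ of
Algorithm~\ref{alg} is linearly solvable over GF($q$) if and only if $q-1$
has a positive divisor $d$ with
\begin{equation}\label{eq:size}
q\ge d\left(\left\lceil\frac{d_1}{d}\right\rceil+\cdots+
\left\lceil\frac{d_\omega}{d}\right\rceil-\omega+1\right)+2,
\end{equation}
or, what is the same,
\begin{equation}\label{eq:coset}
\frac{q-1}{d}>\left\lceil\frac{d_1}{d}\right\rceil+\cdots+
\left\lceil\frac{d_\omega}{d}\right\rceil-\omega+1 .
\end{equation}
\end{theorem}
\begin{proof}
For a divisor $d$ of $q-1$, write
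\[
m=(q-1)/d,\qquad c_i=\lceil d_i/d\rceil,\qquad
L=c_1+\cdots+c_\omega-\omega+1 .
\]
Both (\ref{eq:size}) and (\ref{eq:coset}) say that $m>L$. The fibers of the
reduction map $\pi:\Z_{q-1}\to\Z_m$ are the cosets of the subgroup of order
$d$.

For the necessity part, take $T_1,\dots,T_\omega$ as in
Lemma~\ref{lem:reduction}, and let $d$ be the order of the stabilizer of
$C=T_1+\cdots+T_\omega$. The sets $A_i=\pi(T_i)$ have $|A_i|\ge c_i$. As $C$
is a union of fibers of $\pi$, its image $A_1+\cdots+A_\omega$ omits $0$ and
has trivial stabilizer. An element that stabilizes a partial sum
$A_1+\cdots+A_i$ stabilizes the whole sum, so every partial sum has trivial
stabilizer too. By Theorem~\ref{thm:kneser}, adding $A_i$ to
$A_1+\cdots+A_{i-1}$ gains at least $c_i-1$ elements. Consequently,
\[
m>|A_1+\cdots+A_\omega|\ge c_1+(c_2-1)+\cdots+(c_\omega-1)=L .
\]

For the sufficiency part, we use consecutive cosets as in \cite{SLL}. Assume
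$m>L$, so that $c_i<m$ for every $i$. Since $dc_i\ge d_i$, we can choose sets
of sizes $|T_i|=d_i$ with
\[
T_1\subseteq\pi^{-1}\{1,\dots,c_1\},\qquad
T_i\subseteq\pi^{-1}\{0,\dots,c_i-1\}\quad(2\le i\le\omega).
\]
Then $\pi(T_1+\cdots+T_\omega)\subseteq\{1,\dots,L\}$, which does not contain
$0$ modulo $m$. Lemma~\ref{lem:reduction} now supplies a linear solution.
\end{proof}

For instance, take the network with $\mathbf d=(5,5,10)$ from \cite{SYLL}. It
is solvable over GF($16$), where $d=5$ gives $m=3>2=L$. It is not solvable
over GF($17$), where $d=1,2,4,8,16$ give $m=16,8,4,2,1$ and $L=18,9,5,2,1$.

\section{Summary}

We have proved the solvability formula of Sun, Li and Li for every network
$\Net$ and every finite field, without quoting any addition theorem. The one
substantial step is Kneser's inequality, which follows from a dimension count
on $W=yV_A+xV_B$. Differentiation shows that each element $fxy$ of
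$yV_A\cap xV_B$ satisfies $fW\subseteq W$, and a comparison of coefficients
shows that $f$ is supported on the stabilizer of $A+B$.

\section*{Appendix. Proof of Lemma~\ref{lem:reduction}}

The node $n_{i,j}$ receives a form
$\ell_{ij}=\alpha_{ij}X_{i-1}+\beta_{ij}X_i$, and all choices of coefficients
can be realized. It can only forward multiples of $\ell_{ij}$. So a linear
solution exists if and only if the coefficients can be chosen to make the
forms of every admissible set independent, that is, to leave them no common
zero $X\neq0$.

Call $u_{i-1}$ and $u_i$ the \emph{ends} of $n_{i,j}$. Every node on layers 2
and 4 has just one incoming edge. Hence a set of $\omega$ layer-4 nodes is
admissible if and only if its nodes can be matched to distinct ends. In
particular, sets of the following two types are admissible.
\begin{enumerate}[a)]
\item One node below each $v_i$. Match the node below $v_i$ to $u_i$.
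\item No node below $v_k$, two below $v_l$, and one below every other $v_i$,
where $k\ne l$. Rotate the indices so that $k=1$. Match the two nodes below
$v_l$ to $u_{l-1}$ and $u_l$. Match the node below $v_i$ to $u_{i-1}$ if
$1<i<l$, and to $u_i$ if $l<i\le\omega$.
\end{enumerate}
Fix a primitive element $\xi$ of GF($q$).

For the necessity part, consider a linear solution. Since $\omega\ge3$ and
$d_{i-1}\ge2$, there is a set of type b) with $k=i+1$ and $l=i-1$ that
contains $n_{i,j}$. Among its forms, only $\ell_{ij}$ can involve $X_i$, so
$\beta_{ij}\ne0$. Exchanging $k$ and $l$ gives $\alpha_{ij}\ne0$ in the same
way. After scaling,
\begin{equation}\label{eq:forms}
\ell_{ij}=X_i-\xi^{t_{ij}}X_{i-1},\qquad t_{ij}\in\Z_{q-1}.
\end{equation}
Any two nodes below $v_i$ belong to a common set of type b), so
$T_i=\{t_{i1},\dots,t_{id_i}\}$ has $d_i$ elements. If
$t_{1j_1}+\cdots+t_{\omega j_\omega}=0$, then the vector with entries
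$X_i=\xi^{t_{1j_1}+\cdots+t_{ij_i}}$ is a nonzero common zero of
$\ell_{1j_1},\dots,\ell_{\omega j_\omega}$. This is impossible for a set of
type a). Hence $0\notin T_1+\cdots+T_\omega$.

For the sufficiency part, list each $T_i$ as $t_{i1},\dots,t_{id_i}$ and use
the forms (\ref{eq:forms}). Suppose that the forms of an admissible set have
a common zero $X\ne0$. Let $I=\{i:X_i\ne0\}$, and consider the $|I|$ nodes of
the set that are matched to $\{u_i:i\in I\}$. If $n_{i,j}$ is one of them,
then $X_i=\xi^{t_{ij}}X_{i-1}$ forces both $i$ and $i-1$ to lie in $I$.
Moreover, the ratio $X_i/X_{i-1}$ determines $j$, so these nodes lie below
distinct $v_i$. There are therefore $|I|$ indices $i\in I$ with $i-1\in I$,
which means that $I$ contains all $\omega$ indices. The set thus has one node
$n_{i,j_i}$ below each $v_i$, and
\[
\xi^{t_{1j_1}+\cdots+t_{\omega j_\omega}}
=\prod_{i=1}^{\omega}\frac{X_i}{X_{i-1}}=1 .
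\]
This contradicts $0\notin T_1+\cdots+T_\omega$. \hfill$\blacksquare$

\end{document}
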